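\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mth}{\mathcal M_{\theta}}
\newcommand{\mzero}{\mathcal M_{0}}
\newcommand{\yth}{Y_{\theta}}
\newcommand{\wc}{\mathfrak C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Economic resolutions via spanning trees]{Economic Resolutions as Moduli Spaces via Spanning Trees}
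\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{McKay quiver, terminal quotient singularities, economic resolutions}
\subjclass[2020]{14E16, 14L24, 16G20}

\begin{document}

\begin{abstract}
Jung proved that the economic resolution of a 3-fold terminal quotient singularity $\C^3/G$ is the birational component of a moduli space of stable $G$-constellations. We give a short proof. The charts come from spanning trees of the McKay quiver, and their stability comes from three factorisations of one polynomial. A separate argument shows that the moduli space has no other component, as Jung conjectured.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Sec:Intro}
One form of the \emph{McKay correspondence} asks that a good resolution of a finite quotient $\C^n/G$ should parametrise $G$-equivariant sheaves on $\C^n$.

The sheaves in question are the \emph{$G$-constellations}, those whose global sections form the regular representation. Each generic stability parameter $\theta$ gives a fine moduli space $\mth$ of them \cite{K94}. When $G\subset\SL_3(\C)$, these spaces are crepant resolutions \cite{BKR}, and for abelian $G$ they account for all the projective ones \cite{CI}. For other groups $\mth$ can be reducible \cite{CMTb}. As long as $G$ is abelian, the free orbits single out one component $\yth$, called the \emph{birational} or \emph{coherent component} \cite{CMT}.

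The terminal quotient singularities of dimension three are those of type $\frac1r(1,a,b)$, where $a,b$ are coprime and $a+b=r$ \cite{MS,R87}. Each has a toric resolution with all discrepancies between $0$ and $1$, the \emph{economic resolution} of Danilov \cite{D82,R87}. K\k{e}dzierski \cite{Ked14} identified it with the normalisation of a suitable $\yth$, and Jung removed the normalisation.

\begin{Thm}[Jung \cite{Jung}; Theorem~\ref{Thm:Main} below]\label{Thm:IntroMain}
Let $X=\C^3/G$ be a 3-fold terminal quotient singularity and $Y$ its economic resolution. Then $Y\cong\yth$ over $X$ for some generic parameter $\theta$.
\end{Thm}

Jung's proof, which is extended to further groups in \cite{JungCI}, is the only one we know of. It develops a theory of $G$-bricks, certain monomial bases of torus invariant $G$-constellations, and transports them along weighted blowups by round down functions. It then proves stability by examining their submodules. The induction starts from the $G$-Hilbert scheme of type $\frac1r(1,1,r-1)$.

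The proof given here uses none of these tools. We write $\theta$ as a polynomial in $t$ and attach $t^j-t^i$ to an arrow $i\to j$ of the McKay quiver. If $\theta$ is a positive combination of the arrows of a spanning tree, then every representation that is nonzero on the tree is stable, so the tree gives a chart of $\yth$. On the quiver, passing to one of the three charts of the weighted blowup of $X$ means contracting the arrows $i\to i+d$ with $i+d<r$, for $d=1$, $a$ or $b$. A tree in the contracted quiver lifts to a tree with the same chart. The combinations of the contracted arrows are just the multiples of $t^d-1$. The proof therefore comes down to the fact that
\[
\psi=\frac{(t^a-1)(t^b-1)}{t-1}
\]
is divisible by each of $t-1$, $t^a-1$ and $t^b-1$, and that all three quotients have positive coefficients. The induction starts from the trivial group.

Jung also conjectured that his moduli space $\mth$ is irreducible, and proved this for $a=2$ (see \cite[Section~4.4]{Jung}). The same trees lead to a proof in general.

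\begin{Thm}[Theorem~\ref{Thm:Irreducible}]\label{Thm:IntroIrr}
Every $\theta$ in K\k{e}dzierski's chamber is generic, and the whole scheme $\mth$ is isomorphic to $Y$.
\end{Thm}

Several ideas below come from earlier work. Trees and flows on the McKay quiver were used to study these moduli spaces by Sardo-Infirri \cite{SI}, and charts indexed by spanning trees are standard (see e.g.\ \cite{Craw}). The recursion that groups the vertices by their residues modulo $a$ and $b$ is K\k{e}dzierski's \cite{Ked14}. The parameter $\theta_P+m\psi$ and the closing properness argument are Jung's \cite{Jung}, and Lemma~\ref{Lem:Lift} is the counterpart for trees of his lifting of bricks. Our contributions are the reduction of that lifting to a rescaling of labels, the proof of stability by polynomial division, and Theorem~\ref{Thm:IntroIrr}. Apart from basic toric geometry, the proofs quote only the general construction of the moduli spaces, stated as Theorem~\ref{Thm:King}.

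\subsubsection*{\bf Layout of this article}
Section~\ref{Sec:Trees} attaches charts to trees. Section~\ref{Sec:Blowups} recalls the economic resolution and defines the contractions. Section~\ref{Sec:Main} completes the proof of Theorem~\ref{Thm:IntroMain}. Section~\ref{Sec:Chamber}, which is not needed for that proof, establishes Theorem~\ref{Thm:IntroIrr}. Section~\ref{Sec:Example} lists all the trees for the type $\frac15(1,2,3)$.

\section{Spanning trees and moduli spaces of $G$-constellations}\label{Sec:Trees}
Throughout, $G=\{\diag(\epsilon,\epsilon^a,\epsilon^b)\mid\epsilon^r=1\}$, where $a$ is prime to $r$ and $b\equiv-a\pmod r$. We allow $r=1$. If $r>1$ we always take $0<a,b<r$, so that $a+b=r$. Put
\[
(a_1,a_2,a_3)=(1,a,b),\qquad (f_1,f_2,f_3)=(x,y,z),
\]
where $x,y,z$ are the coordinates of $\C^3$. Let $M$ be the group of invariant Laurent monomials and $T=\Spec\C[M]=(\C^\times)^3/G$.

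\subsection{Moduli spaces of $G$-constellations}
The \emph{McKay quiver} $Q$ has vertices $0,\dots,r-1$. For $k=1,2,3$, each vertex $i$ is the tail of one arrow $\alpha$ of \emph{type} $k$, with head $i+a_k \bmod r$ and \emph{label} $\ell(\alpha)=f_k$. A \emph{representation} $F$ assigns a complex number to each arrow so that the three resulting operators on $\C^r$ commute. We extend $\ell$ and $F$ multiplicatively to paths. Representations form an affine scheme $\Rep G$, on which $g\in(\C^\times)^r$ acts by the \emph{rescaling}
\begin{equation}\label{Eq:Rescale}
F(\alpha)\longmapsto F(\alpha)\,g_i/g_j\qquad(\alpha\colon i\to j).
\end{equation}
The orbits are the isomorphism classes of $G$-constellations. The submodules of $F$ correspond to the sets $A$ of vertices that no nonzero arrow leaves.

We write stability parameters as polynomials:
\[
\Theta=\Big\{\theta=\sum_{0\le i<r}\theta_it^i\in\Q[t]\ \Big|\ \sum_i\theta_i=0\Big\},\qquad \theta(A)=\sum_{i\in A}\theta_i.
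\]
A representation is \emph{$\theta$-stable} (resp.\ \emph{$\theta$-semistable}) if $\theta(A)>0$ (resp.\ $\geq0$) for all nonzero proper submodules $A$. We call $\theta$ \emph{generic} if the two notions agree. This is so off the finitely many hyperplanes $\theta(A)=0$.

\begin{Thm}[King \cite{K94}; Craw, Maclagan and Thomas \cite{CMT}]\label{Thm:King}
Let $\theta$ be generic.
\begin{enumerate}
\item The $\theta$-stable locus is open in $\Rep G$. It has a geometric quotient $\mth$, which is projective over the affine quotient $\mzero$.
\item Evaluating $\ell$ at the points of $(\C^\times)^3$ embeds $T$ in $\mth$. The reduced closure $\yth$ of $T$ is an irreducible component, and the identity of $T$ extends to a morphism $\yth\to X=\C^3/G$.
\end{enumerate}
\end{Thm}

\subsection{Spanning trees and local charts of $\yth$}
Let $\Gamma$ be a set of arrows forming a spanning tree of $Q$ when orientations are ignored. For $\alpha\colon i\to j$ put $\partial\alpha=t^j-t^i$.

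\begin{Def}
The tree $\Gamma$ is \emph{$\theta$-positive} if $\theta=\sum_{\alpha\in\Gamma}c_\alpha\,\partial\alpha$ with every $c_\alpha>0$.
\end{Def}
This is an open condition on $\theta$, because the $\partial\alpha$ with $\alpha\in\Gamma$ form a basis of $\Theta$.

Formula \eqref{Eq:Rescale} also makes sense for functions with values in any commutative ring or abelian group. A function that is invertible on $\Gamma$ has exactly one rescaling equal to $1$ on $\Gamma$: set $g_0=1$ and find the other $g_i$ by walking along $\Gamma$. Let $\ell_\Gamma$ be this rescaling of $\ell$. Here $g_i$ is a Laurent monomial of weight $i$, so $\ell_\Gamma$ takes values in $M$. Let $S(\Gamma)\subset M$ be the monoid generated by these values, and put $U(\Gamma)=\Spec\C[S(\Gamma)]$.

Let $W(\Gamma)\subset\Rep G$ be the open set where the arrows of $\Gamma$ are nonzero, and $D(\Gamma)$ the closed subscheme where they equal $1$. By the previous paragraph,
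\[
W(\Gamma)\cong\big((\C^\times)^r/\C^\times\big)\times D(\Gamma).
\]
So $D(\Gamma)$ is the quotient of $W(\Gamma)$. The map $T\to D(\Gamma)$ has coordinates $\ell_\Gamma(\alpha)$, and hence the reduced closure of its image is $U(\Gamma)$.

\begin{Lem}\label{Lem:Chart}
If $\theta$ is generic and $\Gamma$ is $\theta$-positive, then $D(\Gamma)$ is open in $\mth$, and $U(\Gamma)=\yth\cap D(\Gamma)$ is open in $\yth$.
\end{Lem}
\begin{proof}
It suffices to show that each $F\in W(\Gamma)$ is stable. Let $A$ be a nonzero proper submodule. No arrow of $\Gamma$ leaves $A$, so at least one enters it. Now $\theta(A)$ is the sum of $c_\alpha$ over the arrows of $\Gamma$ entering $A$, which is positive.
\end{proof}

\section{Weighted blowups and contractions}\label{Sec:Blowups}
\subsection{Economic resolutions}
The toric variety $X$ is given by the cone on the standard basis $e_1,e_2,e_3$ and the lattice $L=\Z^3+\Z\cdot\frac1r(1,a,b)$ dual to $M$. The fan $\Sigma$ of the \emph{economic resolution} $Y\to X$ is obtained by star subdivision at
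\[
v_i=\tfrac1r\big(i,\overline{ai},\overline{bi}\big),\qquad i=1,\dots,r-1,
\]
in this order, where the bar is the residue modulo $r$. In particular $Y\to X$ is proper. We recall the recursive structure of $\Sigma$.

Let $r>1$. The first subdivision, at $v=v_1$, has three maximal cones $\sigma_k$, where $\sigma_k$ has $v$ in place of $e_k$. The lattice $L$ is generated by the three generators of $\sigma_k$ and
\[
-e_k=\frac1{a_k}\Big(\sum_{j\ne k}a_je_j-rv\Big).
\]
So $\sigma_k$ defines the quotient of $\C^3$ by a cyclic group $G_k$ of order $a_k$. Its coordinates are the basis dual to the generators of $\sigma_k$, namely
\begin{equation}\label{Eq:Coordinates}
\xi_j=f_js^{-a_j}\quad(j\neq k),\qquad \xi_k=s^r,\qquad\text{where } s=f_k^{1/a_k}.
\end{equation}
Their weights are $a_j$ and $-r$ respectively. Thus $G_1$ is trivial, $G_2$ has type $\frac1a(1,-b,b)$, and $G_3$ has type $\frac1b(1,a,-a)$. These groups belong to our class, have order less than $r$, and have the same lattices $L$ and $M$ as $G$. We write $Q_k$, $\Theta_k$, $\Sigma_k$ for their quivers, parameter spaces and fans.

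\begin{Lem}[cf.\ \cite{R87}]\label{Lem:Fan}
The maximal cones of $\Sigma$ are those of $\Sigma_1$, $\Sigma_2$ and $\Sigma_3$.
\end{Lem}
\begin{proof}
For $2\le i<r$, exactly one of $\overline{ai}<a$ and $\overline{bi}<b$ holds. In the first case write $ai=qr+c$ with $0<c<a$. Then $0<q<a$, $c\equiv-bq\pmod a$, and
\[
v_i=\tfrac1a\big(qe_1+cv+(a-c)e_3\big).
\]
So $v_i$ is interior to $\sigma_2$ and is the $q$th subdivision point for $G_2$. There are $a-1$ such indices $i$, so all these points occur. They occur in the right order because $q=\lfloor ai/r\rfloor$. The second case gives the points for $G_3$ in the same way.
\end{proof}

\subsection{Contractions of the McKay quiver}
Let $r>1$ and fix $k$. An arrow $\alpha\colon i\to i'$ of type $j$ is \emph{short} if $i'=i+a_j$ and \emph{long} if $i'=i+a_j-r$. Rescale the labels by $g_i=s^i$. By \eqref{Eq:Coordinates}, the new label $f_js^{i-i'}$ is given by the following table.
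\begin{equation}\label{Eq:Table}
\begin{array}{c|cc}
 & \text{short} & \text{long}\\ \hline
j=k & 1 & \xi_k\\
j\neq k & \xi_j & \xi_j\xi_k
\end{array}
\end{equation}
Let $\pi_k(\alpha)$ be a path in $Q_k$ with this label, starting at $i\bmod a_k$. It has length $0$, $1$ or $2$, and in the last case either order of the steps will do. From the weights of the $\xi_j$ we see that it ends at $i'\bmod a_k$.

Every arrow of $Q_k$ equals $\pi_k(\alpha)$ for some $\alpha$. Indeed, the long arrows of type $k$ have $a_k$ consecutive tails, and the short arrows of type $j\ne k$ have $r-a_j\geq a_k$ consecutive tails.

\begin{Def}
Let $\Gamma'$ be a spanning tree of $Q_k$. For each $\beta\in\Gamma'$ choose an arrow $\tilde\beta$ with $\pi_k(\tilde\beta)=\beta$. These arrows and all the short arrows of type $k$ form a \emph{lift} of $\Gamma'$.
\end{Def}

\begin{Lem}\label{Lem:Lift}
A lift $\Gamma$ of $\Gamma'$ is a spanning tree of $Q$, and $S(\Gamma)=S(\Gamma')$.
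\end{Lem}
\begin{proof}
The short arrows of type $k$ join each residue class modulo $a_k$ into a path, and the arrows $\tilde\beta$ connect these paths according to $\Gamma'$. So $\Gamma$ is a spanning tree.

The function $\alpha\mapsto\ell_{\Gamma'}(\pi_k(\alpha))$ is a rescaling of \eqref{Eq:Table}, hence of $\ell$, and it equals $1$ on $\Gamma$. By uniqueness it is $\ell_\Gamma$. This gives $S(\Gamma)\subset S(\Gamma')$. Equality holds because every arrow of $Q_k$ is some $\pi_k(\alpha)$.
\end{proof}

\section{The economic resolution as a birational component}\label{Sec:Main}
\subsection{Trees and stability parameters for $\frac1r(1,a,b)$}
We attach a spanning tree $\Gamma_\sigma$ to each maximal cone $\sigma$ of $\Sigma$. If $r=1$, take the tree with no arrows; its monoid is generated by $x,y,z$. If $r>1$, then $\sigma$ belongs to some $\Sigma_k$ by Lemma~\ref{Lem:Fan}, and we take a lift of its tree in $Q_k$. Lemma~\ref{Lem:Lift} gives
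\begin{equation}\label{Eq:Monoid}
S(\Gamma_\sigma)=\sigma^\vee\cap M.
\end{equation}

\begin{Lem}\label{Lem:Positive}
There is a generic $\theta\in\Theta$ for which every $\Gamma_\sigma$ is $\theta$-positive.
\end{Lem}
\begin{proof}
For $r=1$ take $\theta=0$. Let $r>1$, and let $\theta^{(k)}\in\Theta_k$ be given by induction. Write $[n]=1+t+\dots+t^{n-1}$ and put
\begin{equation}\label{Eq:Psi}
\psi=(t-1)\,[a][b]=(t^a-1)\,[b]=(t^b-1)\,[a].
\end{equation}
The polynomials $t^a-1$ and $t^b-1$ have greatest common divisor $t-1$, which divides each $\theta^{(k)}$. Their least common multiple is $\psi$, of degree $r-1$. By the Chinese remainder theorem there is $\theta_P\in\Theta$ with
\[
\theta_P\equiv\theta^{(k)}\pmod{t^{a_k}-1}\qquad(k=1,2,3).
\]
Put $\theta=\theta_P+m\psi$.

Let $\Gamma_\sigma$ be the lift of the tree $\Gamma'$ in $Q_k$, and write $\theta^{(k)}=\sum_{\beta\in\Gamma'}c_\beta\,\partial\beta$ with $c_\beta>0$. Since $\partial\tilde\beta\equiv\partial\beta$ modulo $t^{a_k}-1$, we have
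\[
\theta=\sum_{\beta\in\Gamma'}c_\beta\,\partial\tilde\beta+\sum_{0\le i<r-a_k}d_i\,t^i(t^{a_k}-1)
\]
for some $d_i\in\Q$. The polynomials $t^i(t^{a_k}-1)$ here are the $\partial\alpha$ for the short arrows $\alpha$ of type $k$, which are the remaining arrows of $\Gamma_\sigma$. By \eqref{Eq:Psi}, all $r-a_k$ coefficients of $\psi/(t^{a_k}-1)$ are positive. So every $d_i$ is positive for large $m$.

There are finitely many cones, so one $m$ serves for all of them. As positivity is an open condition, we may perturb $\theta$ to make it generic.
\end{proof}

\subsection{Main theorem}
\begin{Thm}\label{Thm:Main}
For $\theta$ as in Lemma~\ref{Lem:Positive}, the identity of $T$ extends to an isomorphism $Y\to\yth$ over $X$.
\end{Thm}
\begin{proof}
By \eqref{Eq:Monoid}, the $U(\Gamma_\sigma)$ are the toric charts of $Y$. By Lemma~\ref{Lem:Chart}, each is an open subset of $\yth$. These open immersions agree on the dense torus $T$, so they glue to a morphism $Y\to\yth$ over $X$. Its image is dense, and is closed because $Y$ is proper over $X$. Hence the $U(\Gamma_\sigma)$ cover $\yth$ too, and their inclusions in $Y$ glue to an inverse morphism.
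\end{proof}

This completes the proof of Theorem~\ref{Thm:IntroMain}.

\section{Irreducibility on K\k{e}dzierski's chamber}\label{Sec:Chamber}
We now show that our charts exhaust $\mth$. Name the arrows
\[
x_i\colon i\to i+1,\qquad y_i\colon i\to i+a,\qquad z_i\colon i+a\to i,
\]
with indices modulo $r$, so that $\partial z_i=-\partial y_i$. In inequalities, indices are taken in $\{0,\dots,r-1\}$. For $r>1$ the short arrows are the $x_i$ with $i<r-1$, the $y_i$ with $i<b$, and the $z_i$ with $i\ge b$.

\subsection{The chamber}
The $y_i$ form a single cycle, so each $\theta\in\Theta$ can be written as $\sum n_i\,\partial y_i$, with the $n_i$ unique up to a common additive constant.

\begin{Def}
For $r=1$ put $\wc=\{0\}$. For $r>1$, let $\wc$ consist of those $\theta$ such that $n_i>n_j$ whenever $i<b\le j$, and such that for each $k$ the remainder of $\theta$ modulo $t^{a_k}-1$ lies in the cone $\wc_k$ attached to $G_k$.
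\end{Def}

The remainders for $k=2$ and $k=3$ have coordinates $(n_j)_{j\geq b}$ and $(n_i)_{i<b}$, with indices read modulo $a$ and $b$. So $\wc$ is the open cone on which the $n_i$ lie in one prescribed total order. This is the recursion that defines \emph{K\k{e}dzierski's chamber} in \cite[Section~5]{Jung}, where $\theta(\varepsilon_i-\varepsilon_j)=n_j-n_i$ in the notation used there. Since $\psi=\sum_{i<b}\partial y_i$, the parameter $\theta_P+m\psi$ lies in $\wc$ when $\theta^{(k)}\in\wc_k$ and $m$ is large.

\subsection{Weak representations}
We use the same symbol for an arrow and its value. The equations of $\Rep G$ say that $y_iz_i$ is independent of $i$ and that, for each $i$,
\begin{equation}\tag{$R_i$}
x_iy_{i+1}=y_ix_{i+a},\qquad x_iz_i=x_{i+a}z_{i+1}.
\end{equation}
Contraction does not directly return all of these equations, so we run the induction in a slightly larger class.

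\begin{Def}
A \emph{weak representation} assigns to the arrows elements of a commutative $\C$-algebra that satisfy these equations, except possibly one of the two pairs $(R_{b-1})$ and $(R_{r-1})$. For $r=1$ there is no condition.
\end{Def}

These are the two pairs that involve $x_{r-1}$. The notion is preserved by rescaling, and by exchanging $y,a$ with $z,b$.

\begin{Lem}\label{Lem:Descend}
Let $r>1$, and let $F$ be a weak representation equal to $1$ on the short arrows of type $k$. Then $F=F'\circ\pi_k$ for a weak representation $F'$ of $Q_k$ and a suitable choice of the paths $\pi_k(\alpha)$ of length two.
\end{Lem}
\begin{proof}
Let $k=1$. The pairs $(R_i)$ with $i\ne b-1,r-1$ show that $y_i$ and $z_i$ are constant on each of the ranges $i<b$ and $i\geq b$. Either remaining pair gives $y_b=y_0x_{r-1}$ and $z_0=z_bx_{r-1}$. Give the three loops of $Q_1$ the values $x_{r-1},y_0,z_b$.

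Let $k=2$. For $i\le b-2$, the pair $(R_i)$ gives $x_i=x_{i+a}$. So we can define $F'$, with indices modulo $a$, by
\[
x'_i=x_i\quad(i<r-1),\qquad y'_i=y_i,\quad z'_i=z_i\quad(i\ge b).
\]
The products $y'_iz'_i$ are all equal. The pairs $(R_i)$ with $b\le i\le r-2$ become all the pairs for $Q_2$ except the one with index $b-1\bmod a$. Thus $F'$ is a weak representation. It remains to check the arrows sent to paths of length two. For $i<b$ we have $z_i=y_iz_i$, the common value of the $y'_jz'_j$. Finally, $(R_{b-1})$ gives $x_{r-1}=x'_{b-1}y'_b$, while $(R_{r-1})$ gives $x_{r-1}=y'_{b-1}x'_{a-1}$. These correspond to the two choices of $\pi_2(x_{r-1})$.

The case $k=3$ follows by symmetry.
\end{proof}

Say that a weak representation $F$ over $\C$ \emph{carries} $\theta$ if $\theta$ is a nonnegative real combination of the $\partial\alpha$ with $F(\alpha)\ne0$. Every $\theta$-semistable representation carries $\theta$. Otherwise a separating hyperplane gives real numbers $\lambda_i$, nondecreasing along the nonzero arrows, with $\sum\lambda_i\theta_i<0$. One of the submodules $A=\{i\mid\lambda_i\ge c\}$ then has $\theta(A)<0$.

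\begin{Lem}\label{Lem:Three}
Let $r>1$, and let $F$ be a weak representation that carries some $\theta\in\wc$. Then for some $k$, all the short arrows of type $k$ are nonzero in $F$.
\end{Lem}
\begin{proof}
Normalise the $n_i$ so that $n_i>0$ for $i<b$ and $n_i<0$ for $i\ge b$. Consider the pairs $(h,w)\in\R_{\geq0}^r\times\R^r$ such that $\theta=\sum h_i\,\partial x_i+\sum w_i\,\partial y_i$ and
\[
h_i=0\text{ if }x_i=0,\qquad w_i\le0\text{ if }y_i=0,\qquad w_i\ge0\text{ if }z_i=0.
\]
They form a nonempty polyhedron $P$. Put $u_i=w_i-n_i$. The projection of $P$ to the $w$-coordinates is a polyhedron, so we can choose a point of $P$ minimising $\sum u_i^2$. Comparing coefficients of $t^i$ gives
\begin{equation}\label{Eq:Balance}
u_{i-a}-u_i=h_i-h_{i-1}.
\end{equation}
Call $i$ a \emph{rise} if $u_i<0\le u_{i+1}$, and a \emph{fall} if $u_i\ge0>u_{i+1}$. We claim that whenever $(R_i)$ holds:
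\begin{enumerate}
\item if $i\neq b-1$ is a rise, then $i-a$ is a rise;
\item if $i\ne r-1$ is a fall, then $i+a$ is a fall.
\end{enumerate}

Consider subtracting $\delta$ from $h_i$ and $w_{i+1}$ and adding $\delta$ to $w_i$ and $h_{i+a}$. This preserves the equation for $\theta$ and changes $\sum u_j^2$ by $2\delta(u_i-u_{i+1})+2\delta^2$.

In case (i), either $w_{i+1}>0$ or $w_i<0$. Suppose that $h_i>0$. If $w_{i+1}>0$, then $y_ix_{i+a}=x_iy_{i+1}\ne0$. If $w_i<0$, then $x_{i+a}z_{i+1}=x_iz_i\neq0$. Either way, a small $\delta>0$ keeps us in $P$ and contradicts minimality. So $h_i=0$, and \eqref{Eq:Balance} gives $u_{i-a}\le u_i$ and $u_{i+1-a}\ge u_{i+1}$. This proves (i).

In case (ii), either $w_i>0$ or $w_{i+1}<0$. Suppose that $h_{i+a}>0$. Then $(R_i)$ gives $x_iy_{i+1}\neq0$ or $x_iz_i\ne0$ respectively, and a small $\delta<0$ contradicts minimality. So $h_{i+a}=0$, and \eqref{Eq:Balance} gives $u_{i+a}\ge u_i$ and $u_{i+a+1}\le u_{i+1}$. This proves (ii).

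If every $u_i\ge0$, then the short $y_i$ have $w_i>0$ and are nonzero. If every $u_i<0$, then the short $z_i$ are nonzero. So assume that there is at least one rise and at least one fall.

Starting at $r-1$ and repeatedly adding $a$ lists all the residues and ends at $b-1$. The pair $(R_i)$ holds at each intermediate residue. Hence a rise other than $b-1$ forces $r-1$ to be a rise, and a fall other than $r-1$ forces $b-1$ to be a fall. Each of these two conclusions implies the other, since rises and falls both exist and no index is both. But they cannot hold together: $(R_{r-1})$ would make $b-1$ a rise, $(R_{b-1})$ would make $r-1$ a fall, and one of these pairs holds.

So $b-1$ is the only rise and $r-1$ the only fall. That is, $u_i<0$ exactly when $i<b$. Dividing $\sum h_i\,\partial x_i=-\sum u_i\,\partial y_i$ by $t-1$ gives
\[
\sum_{i<r-1}(h_i-h_{r-1})\,t^i=[a]\sum_{i<b}(-u_i)\,t^i+[b]\sum_{i\ge b}u_i\,t^{i-b}.
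\]
All $r-1$ coefficients on the right are positive. Hence $h_i>0$ and $x_i\ne0$ for $i<r-1$.
\end{proof}

\subsection{Irreducibility}
\begin{Prop}\label{Prop:Cover}
Let $W$ be the union of the open sets $W(\Gamma_\sigma)$.
\begin{enumerate}
\item For $\theta\in\wc$, every $\theta$-semistable representation lies in $W$.
\item We have $D(\Gamma_\sigma)=U(\Gamma_\sigma)$ for each $\sigma$, and $Y$ is a geometric quotient of $W$.
\end{enumerate}
\end{Prop}
The equality in (ii) is stated for bricks in \cite[Section~4.2]{Jung}.
\begin{proof}
(i) We show by induction that a weak representation $F$ carrying $\theta\in\wc$ is nonzero on all arrows of some $\Gamma_\sigma$. This is trivial for $r=1$. For $r>1$ take $k$ as in Lemma~\ref{Lem:Three}. The short arrows of type $k$ form a forest, so we may rescale them to $1$. Then $F=F'\circ\pi_k$ by Lemma~\ref{Lem:Descend}, and $F'$ carries the remainder of $\theta$ modulo $t^{a_k}-1$, which lies in $\wc_k$. So $F'$ is nonzero on one of the trees for $G_k$, and $F$ is nonzero on its lift.

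(ii) By Lemma~\ref{Lem:Descend} and induction, the values of a weak representation equal to $1$ on $\Gamma_\sigma$ are monomials in three elements. Apply this to the universal representation over $D(\Gamma_\sigma)$. It shows that $D(\Gamma_\sigma)$ is a closed subscheme of $\C^3$. Since it contains the closed 3-dimensional subvariety $U(\Gamma_\sigma)$, the two are equal. For the parameter of Theorem~\ref{Thm:Main}, the set $W$ lies in the stable locus, and its quotient is therefore $\bigcup D(\Gamma_\sigma)=\bigcup U(\Gamma_\sigma)\cong Y$.
\end{proof}

\begin{Thm}\label{Thm:Irreducible}
Every $\theta\in\wc$ is generic, and $\mth\cong Y$. In particular $\mth$ is smooth and irreducible.
\end{Thm}
\begin{proof}
First let $\theta\in\wc$ be generic. By Proposition~\ref{Prop:Cover}, $\mth$ is a nonempty open subscheme of $Y$, compatibly with the maps to $\mzero$. It is also closed, being proper over $\mzero$. So $\mth=Y$, and every point of $W$ is $\theta$-stable.

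An arbitrary $\theta\in\wc$ is the midpoint of two generic elements of $\wc$. Hence every point of $W$ is $\theta$-stable, and $\theta$ is generic by Proposition~\ref{Prop:Cover}(i).
\end{proof}

\section{Example: type $\frac15(1,2,3)$}\label{Sec:Example}
Here $G_2$ has type $\frac12(1,1,1)$ and $G_3$ has type $\frac13(1,2,1)$. We may take $\theta^{(2)}=t-1$ and $\theta^{(3)}=\theta_P=t^2+t-2$. With $\psi=t^4+t^3-t-1$ and $m=2$ we get
\[
\theta=2t^4+2t^3+t^2-t-4.
\]
Table~\ref{Tab:Example} lists the nine trees, with arrows named as in Section~\ref{Sec:Chamber}. In each row the short arrows of type $k$ come first. The fourth column gives the coefficients in $\theta=\sum c_\alpha\,\partial\alpha$, all of which are positive.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
$k$ & Rays of $\sigma$ & $\Gamma_\sigma$ & $c_\alpha$ & Generators of $S(\Gamma_\sigma)$\\ \hline\hline
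1 & $v_1,e_2,e_3$ & $x_0,x_1,x_2,x_3$ & $4,5,4,2$ & $x^5,\ y/x^2,\ z/x^3$\\ \hline
2 & $v_3,v_1,e_3$ & $y_0,y_1,y_2,x_0$ & $3,2,2,1$ & $x^2/y,\ y^3/x,\ z/(xy)$\\
2 & $e_1,v_3,e_3$ & $y_0,y_1,y_2,y_4$ & $4,2,3,1$ & $x/y^3,\ y^5,\ z/y^4$\\
2 & $e_1,v_1,v_3$ & $y_0,y_1,y_2,z_3$ & $3,1,2,1$ & $xy/z,\ y^4/z,\ z^2/y^3$\\ \hline
3 & $v_2,e_2,v_1$ & $z_3,z_4,x_0,x_1$ & $2,2,2,1$ & $x^3/z,\ y/x^2,\ z^2/x$\\
3 & $v_4,v_2,v_1$ & $z_3,z_4,y_0,x_0$ & $2,2,1,1$ & $x^2/y,\ y^2/(xz),\ z^2/x$\\
3 & $e_1,v_4,v_1$ & $z_3,z_4,y_0,y_2$ & $2,1,2,1$ & $xz/y^2,\ y^3/z^2,\ z^3/y^2$\\
3 & $e_1,v_2,v_4$ & $z_3,z_4,y_0,z_1$ & $3,2,1,1$ & $x/z^2,\ y^2/z^3,\ z^4/y$\\
3 & $e_1,e_2,v_2$ & $z_3,z_4,z_1,z_2$ & $4,3,2,1$ & $x/z^2,\ y/z^4,\ z^5$\\ \hline
\end{tabular}
\medskip
\caption{Spanning trees for the type $\frac15(1,2,3)$}\label{Tab:Example}
\end{table}

The chamber $\wc$ is given by $n_0>n_2>n_1>n_4>n_3$. Our parameter has $(n_0,\dots,n_4)=(4,2,3,0,1)$, so it lies in $\wc$, and these nine copies of $\C^3$ cover $\mth$.

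\end{document}
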